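# Multiple uniform recurrence at typical points of minimal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furstenberg asked whether every topological dynamical system has a point $x$ such that $(x,\dots,x)$ is uniformly recurrent under $T\times T^2\times\cdots\times T^d$. Huang, Shao and Ye found a weakly mixing counterexample. They conjectured that there is also a counterexample among PI systems, and that even piecewise syndetic recurrence can fail at every point. We disprove both conjectures. In every minimal system, $(x,\dots,x)$ is piecewise syndetically recurrent for all $x$ outside a set that is meagre and null for every invariant measure. In a minimal PI system these points are uniformly recurrent. We also determine their orbit closures. This gives an almost-everywhere form, and a short new proof, of the theorem of Glasner, Huang, Shao, Weiss and Ye on topological characteristic factors. The residual recurrence statement extends to commuting transformations and to polynomial iterates, and we show that the almost-everywhere statement does not.

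## 1. Introduction

A *system* $(X,T)$ is a compact metric space with a homeomorphism. Write $\tau_d=T\times T^2\times\cdots\times T^d$ and $x^{(d)}=(x,\dots,x)\in X^d$. Put
$$N(x;U_1,\dots,U_d)=\{n\in\mathbb Z: T^{jn}x\in U_j\text{ for }1\le j\le d\},\qquad N_d(x,U)=N(x;U,\dots,U).$$

A subset of $\mathbb Z^r$ is *syndetic* if finitely many of its translates cover $\mathbb Z^r$. It is *thick* if it contains a translate of every finite set. It is *piecewise syndetic* if a finite union of its translates is thick.

A point $x$ is *multiply minimal* if $x^{(d)}$ is a minimal point of $\tau_d$ for every $d$. Equivalently, $N_d(x,U)$ is syndetic for every $d$ and every neighbourhood $U$ of $x$.

A minimal system is *PI* if some proximal extension of it is built from the trivial system by proximal extensions, isometric extensions and inverse limits. These are the systems that have no weakly mixing part in the structure theorem for minimal systems.

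### What was known

Every system has a multiply recurrent point [FW]. In 1981 Furstenberg asked whether every system has a multiply minimal point [F2, p. 231]. Distal points are multiply minimal, but Huang, Shao and Ye [HSY2] showed that the time-one map of a suitable horocycle flow has no multiply minimal point. They then made two conjectures ([HSY2, §1] and [HSY3, §1.2]).

**Conjecture I.** Some minimal PI system has no multiply minimal point.

**Conjecture II.** For some system and some $d$, there is no point $x$ such that $N_d(x,U)$ is piecewise syndetic for every neighbourhood $U$ of $x$.

The best positive results were the following.

- In a minimal system, each nonempty open set $U$ contains a point $x$, depending on $U$, for which $N_d(x,U)$ is piecewise syndetic [HSY2, Theorem B]. The same holds for polynomial iterates [HSY3, Theorem D]. The authors expected both results to be best possible.
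- A residual set of points works for all neighbourhoods if the minimal system is weakly mixing or distal, or if all the polynomials have degree at least two [HSY3, Theorem C].
- For every invariant measure and almost every $x$, the sets $N_d(x,U)$ with $U\ni x$ have positive upper density [KLOY].
- Lin and Ouyang [LO] constructed a nontrivial open proximal extension of an odometer in which every point is multiply minimal.

### Results

We say that a property holds for **typical** $x$ if it holds outside a Borel set that is meagre and has measure zero for every $T$-invariant probability measure.

**Theorem 1.** *Let $(X,T)$ be a minimal system.*

*(a) For typical $x$, the set $N_d(x,U)\cap\mathbb N$ is piecewise syndetic for every $d$ and every neighbourhood $U$ of $x$.*

*(b) If $(X,T)$ is PI, then typical $x$ is multiply minimal.*

Every system has a minimal subsystem, so both conjectures are false. Furstenberg's question has a positive answer on the whole PI class. The behaviour constructed in [LO] occurs in every minimal PI system, apart from a negligible set of points.

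Theorem 1 follows from a more precise statement. An *ideal* is a family $\mathcal I$ of subsets of $\mathbb Z$ that contains $\emptyset$, does not contain $\mathbb Z$, and is closed under subsets, finite unions and translations. It is *Borel* if it is a Borel subset of $\{0,1\}^{\mathbb Z}$. The sets of density zero along a given Følner sequence form a Borel ideal. Since piecewise syndeticity is partition regular, so does
$$\mathcal I_{ps}=\{A: A\cap\mathbb N\text{ is not piecewise syndetic}\}.$$

In the next three statements, $(X,T)$ is minimal, $d\ge2$, and $\pi:X\to X_{d-1}$ is the map onto the maximal $(d-1)$-step pronilfactor. We write $F_x=\pi^{-1}(\pi(x))$.

**Theorem 2.** *Let $\mathcal I$ be a Borel ideal. For typical $x$,*
$$N(x;U_1,\dots,U_d)\notin\mathcal I$$
*for all open sets $U_1,\dots,U_d$ that each meet $F_x$.*

A set is syndetic exactly when it belongs to no Borel ideal. So Furstenberg asked for one point that works for all Borel ideals, and by [HSY2] there may be none. Theorem 2 shows that the statement becomes true when the quantifiers are exchanged.

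**Corollary 3.** *For typical $x$, the following hold.*

*(a) The $\tau_d$-orbit closure of $x^{(d)}$ equals $\overline{\bigcup_{n\in\mathbb Z}\tau_d^n(F_x^d)}$, and its minimal points are dense in it.*

*(b) If $\pi$ factors through an open factor map $\rho:X\to Y$, this orbit closure is the full preimage of the $\tau_d$-orbit closure of $\rho(x)^{(d)}$.*

*(c) If $(X,T)$ is topologically weakly mixing, then $\{(T^nx,\dots,T^{dn}x):n\in\mathbb Z\}$ is dense in $X^d$.*

For a residual set of $x$, part (c) is Glasner's theorem [G], and part (b) is the saturation theorem of Glasner, Huang, Shao, Weiss and Ye [GHSWY]. Later refinements, such as [Q] and [GKLMRR], concern residual sets of points or return times of open sets. To our knowledge the almost-everywhere statements are new. They require no assumption on the measure. For instance, the measure in (c) may have discrete spectrum.

Both the measure and the category assertions come from a statement about every orbit.

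**Theorem 4.** *Let $\mathcal I$ be any ideal and $x$ any point of $X$. For $1\le j\le d$, let $K_j\subset U_j\subset X$ with $K_j$ compact and $U_j$ open. Then*
$$E=\Big\{m\in\mathbb Z:\ \pi(T^mx)\in\bigcap_{j=1}^d\pi(K_j)\ \text{ and }\ N(T^mx;U_1,\dots,U_d)\in\mathcal I\Big\}$$
*has upper Banach density zero.*

For example, suppose that the indicator sequence of $A\subset\mathbb Z$ is uniformly recurrent. Apply Theorem 4 to its orbit closure, with all $K_j$ and $U_j$ equal to the cylinder $[1]$. It follows that for all $m\in A$ outside a set of Banach density zero, the set
$$\{n\in\mathbb N: m+n,\ m+2n,\ \dots,\ m+dn\in A\}$$
is piecewise syndetic.

The last result treats commuting transformations and polynomial iterates.

**Theorem 5.** *Let $(T^v)_{v\in\mathbb Z^r}$ be a minimal action on a compact metric space $X$. Let $q_1,\dots,q_d:\mathbb Z\to\mathbb Z^r$ satisfy one of the following:*

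*(a) $q_i(n)=nv_i$ for some $v_1,\dots,v_d\in\mathbb Z^r$;*

*(b) $r=1$ and the $q_i$ are integer-valued polynomials with $q_i(0)=0$.*

*Then for a residual set of $x$, the set $\{n: T^{q_i(n)}x\in U\text{ for }1\le i\le d\}$ is piecewise syndetic for every neighbourhood $U$ of $x$.*

Case (b) removes the extra hypotheses from [HSY3, Theorem C]. In Section 7 we show that neither case holds almost everywhere in general.

### Method

We start from Furstenberg's multiple recurrence theorem and replace the sets in a progression by prescribed open sets, one at a time. This works because, when all but one of the functions in a progression average are fixed, the remaining one is integrated against a *continuous* function on a pronilsystem.

For $d=2$ this is the continuity of convolutions that underlies Steinhaus's theorem. In general it is close to the continuity of cubic dual functions [HK2] and to the description of progressions on nilmanifolds in [BHK].

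Theorem 5 is independent of this argument. We deduce it from known combinatorial theorems by Baire category.

## 2. Quoted results

An *$s$-step nilsystem* is a translation on $G/\Gamma$, where $G$ is a second countable $s$-step nilpotent Lie group and $\Gamma$ is a discrete cocompact subgroup. An *$s$-step pronilsystem* is an inverse limit of a sequence of such systems. Pronilsystems are distal, and minimal ones are uniquely ergodic. Products and powers of distal systems are distal, and every orbit closure in a distal system is minimal. Every minimal system has a maximal $s$-step pronilfactor $X_s$. See [HK2] for these facts.

Let $(\Omega,\mu,S)$ be an invertible ergodic measure preserving system on a standard probability space. For bounded measurable functions put
$$\Lambda_\mu(f_0,\dots,f_d)=\lim_{M\to\infty}\frac1M\sum_{n=1}^M\int\prod_{j=0}^d f_j\circ S^{jn}\,d\mu .$$

**(Q1)** (Host–Kra [HK1], Ziegler [Z]; see [HK2] for the topological model.) The limit exists. For $d\ge2$ there are a minimal $(d-1)$-step pronilsystem $Z$, with invariant measure $\nu$, and a measurable factor map $\psi:\Omega\to Z$ such that
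$$\Lambda_\mu(f_0,\dots,f_d)=\Lambda_\nu\big(\mathbb E(f_0\mid Z),\dots,\mathbb E(f_d\mid Z)\big).$$

**(Q2)** (Furstenberg [F1].) If $\mu(B)>0$, then $\Lambda_\mu(1_B,\dots,1_B)>0$.

**(Q3)** (Leibman [L]; see also [HK2, Chapter 11].) Consider finitely many commuting elements of $G$, acting on $G/\Gamma$. The orbit closure of any point under the group they generate is an orbit of a closed subgroup of $G$ that contains them. Their joint action on this orbit closure is uniquely ergodic.

**(Q4)** Let $(X,T)$ be minimal, and let $x,x'\in X$ have the same image in $X_s$. Let $z$ be a point of an $s$-step pronilsystem $(Z,S)$. Then $(x',z)$ lies in the $T\times S$-orbit closure of $(x,z)$.

Indeed, $(x,x')$ is regionally proximal of order $s$, by [HKM] and [SY]. By [HSY1, Theorem E], for each neighbourhood $U$ of $x'$ the set $\{n:T^nx\in U\}$ meets every $\mathrm{Nil}_s$-Bohr$_0$ set. For each neighbourhood $V$ of $z$, the set $\{n:S^nz\in V\}$ is such a set, because $V$ contains the preimage of a neighbourhood in a nilsystem factor.

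**(Q5)** If a point returns piecewise syndetically to each of its neighbourhoods, then minimal points are dense in its orbit closure [HY, Lemma 2.1].

**(Q6)** If $(X,T)$ is minimal and PI, then every transitive subsystem of $(X^d,\tau_d)$ with dense minimal points is minimal [HSY2, Theorem C].

## 3. Continuity of dual functions

**Lemma 6.** *Let $(Z,S)$ be a minimal pronilsystem with invariant measure $\nu$. Fix $k\in\{0,\dots,d\}$ and bounded measurable functions $f_j$ for $j\ne k$. There is a continuous function $D$ on $Z$ such that*
$$\Lambda_\nu(f_0,\dots,f_d)=\int f_k\,D\,d\nu\qquad\text{for all }f_k\in L^\infty(\nu).\tag{1}$$
*If $f_j\ge0$ for all $j\neq k$, then $D\ge0$.*

*Proof.* **Step 1: an $L^\infty$ bound.** Put
$$A_M=\frac1M\sum_{n=1}^M\prod_{j\ne k}f_j\circ S^{(j-k)n}.$$
By invariance, $\Lambda_\nu(f_0,\dots,f_d)=\lim_M\int f_kA_M\,d\nu$.

If $h\ge0$ is bounded and $0<|a|\le d$, the ergodic theorem gives
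$$\limsup_M\frac1M\sum_{n=1}^Mh\circ S^{an}\le\lim_M\frac1M\sum_{n=1}^{dM}h\circ S^{\operatorname{sgn}(a)n}=d\int h\,d\nu\quad\text{a.e.}$$
Apply Hölder's inequality to the $d$ factors in $A_M$, and use this estimate with $h=|f_j|^d$. We obtain
$$\limsup_M|A_M|\le d\prod_{j\ne k}\|f_j\|_{L^d}\quad\text{a.e.}$$
The $A_M$ are uniformly bounded, so Fatou's lemma gives
$$|\Lambda_\nu(f_0,\dots,f_d)|\le d\,\|f_k\|_{L^1}\prod_{j\ne k}\|f_j\|_{L^d}.$$
By duality, (1) holds for a unique $D\in L^\infty(\nu)$. This $D$ depends multilinearly on $(f_j)_{j\ne k}$, and
$$\|D\|_{L^\infty}\le d\prod_{j\ne k}\|f_j\|_{L^d}.\tag{2}$$

**Step 2: reduction to a nilsystem.** Since $\nu$ has full support, $C(Z)$ is a closed subspace of $L^\infty(\nu)$. The continuous functions that factor through one of the nilsystems in the inverse limit are dense in $L^d(\nu)$. By (2), it therefore suffices to treat the case in which all $f_j$ with $j\ne k$ are continuous and factor through one nilsystem.

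The $A_M$ then factor through that nilsystem, so $f_k$ may be replaced by its conditional expectation on it. Hence we may assume that $Z=G/\Gamma$ is a minimal nilsystem and that the $f_j$ with $j\ne k$ are continuous.

**Step 3: the nilsystem case.** Consider the commuting translations
$$\sigma=S\times\cdots\times S,\qquad \theta=\mathrm{id}\times S\times\cdots\times S^d$$
of $Z^{d+1}$. Let $P$ be the orbit closure of a diagonal point under $\sigma$ and $\theta$. It contains the whole diagonal, because $Z$ is minimal. By (Q3), $P$ is an orbit of a closed subgroup $H\le G^{d+1}$ containing $\sigma$ and $\theta$. Also, $P$ carries a unique probability measure $\lambda$ invariant under $\sigma$ and $\theta$.

Let $H$ act on $Z$ through its $k$-th coordinate. The $k$-th projection $P\to Z$ is equivariant and onto, so this action is transitive. Fix $z_*\in Z$. Its stabilizer in $H$ is nilpotent, hence amenable. It therefore preserves a probability measure $\lambda_*$ on the compact fibre of $P$ over $z_*$.

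For $h\in H$ define $\lambda_{hz_*}=h_*\lambda_*$. This is well defined, and $\lambda_z$ is carried by the fibre over $z$. The orbit map $H\to Z$ of a transitive action of a second countable Lie group is open. Hence $z\mapsto\lambda_z$ is weak-$*$ continuous. The elements $\sigma$ and $\theta$ act on $Z$ as $S$ and $S^k$, which preserve $\nu$. So $\int\lambda_z\,d\nu(z)$ is invariant under both, and therefore equals $\lambda$.

Let $\nu_\Delta$ be the image of $\nu$ on the diagonal. Every weak-$*$ limit point of $\frac1M\sum_{n=1}^M\theta^n_*\nu_\Delta$ is carried by $P$ and is invariant under $\sigma$ and $\theta$. So these averages converge to $\lambda$. For continuous $f_k$ we conclude that
$$\Lambda_\nu(f_0,\dots,f_d)=\int f_k(z)\Big(\int\prod_{j\ne k}f_j(w_j)\,d\lambda_z(w)\Big)d\nu(z).$$
The inner integral is continuous in $z$, and by (1) it equals $D$ almost everywhere.

Finally, if the $f_j$ with $j\neq k$ are nonnegative, then (1) gives $D\ge0$ almost everywhere. By continuity and full support, $D\geq 0$ everywhere. ∎

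## 4. Moving a progression into prescribed open sets

In this section and the next, $(X,T)$ is minimal, $d\ge2$, and $\pi:X\to X_{d-1}$ is as above.

**Proposition 7.** *Let $(\Omega,\mu,S)$ be ergodic. Let $\varphi_1,\dots,\varphi_d:\Omega\to X$ be measurable maps with $\varphi_j\circ S=T\circ\varphi_j$. Let $U_1,\dots,U_d\subset X$ be open, and let $B\subset\Omega$ have positive measure. Suppose that*
$$\pi(\varphi_j(\omega))\in\pi(U_j)\qquad\text{for all }\omega\in B\text{ and }1\le j\le d.$$
*Then $\Lambda_\mu(1_B,\,1_{U_1}\circ\varphi_1,\dots,1_{U_d}\circ\varphi_d)>0$.*

*Proof.* For $0\le k\le d$ put
$$c_k=\Lambda_\mu(1_B,\ 1_{U_1}\circ\varphi_1,\dots,1_{U_k}\circ\varphi_k,\ 1_B,\dots,1_B).$$
By (Q2), $c_0>0$. Let $1\le k\le d$ and suppose that $c_{k-1}>0$. We show that $c_k>0$.

The expressions for $c_{k-1}$ and $c_k$ differ only in position $k$. Take $\psi:\Omega\to Z$ from (Q1), and apply Lemma 6 to the conditional expectations of the functions in the other positions. This gives one continuous function $D\ge0$ on $Z$ with
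$$c_{k-1}=\int_B D\circ\psi\,d\mu,\qquad c_k=\int(1_{U_k}\circ\varphi_k)\,(D\circ\psi)\,d\mu .$$

Let $\eta$ be the image of $\mu$ under $(\varphi_k,\psi)$. Its support $W$ is a closed invariant subset of $X\times Z$. Since $c_{k-1}>0$, there is $\omega\in B$ with
$$D(\psi(\omega))>0\quad\text{and}\quad(\varphi_k(\omega),\psi(\omega))\in W.$$
By hypothesis some $x'\in U_k$ satisfies $\pi(x')=\pi(\varphi_k(\omega))$. By (Q4) with $s=d-1$, the point $(x',\psi(\omega))$ also lies in $W$.

The open set $U_k\times\{D>0\}$ therefore meets the support of $\eta$, so it has positive measure. Hence
$$c_k=\int1_{U_k}(x)D(z)\,d\eta(x,z)>0.$$
By induction, $c_d>0$. ∎

The maps $\varphi_j$ are allowed to differ. In the next proof they will follow the different coordinates of a limit point of the orbit of $x^{(d)}$.

## 5. Proofs of the main results

### Proof of Theorem 4

**Step 1: a limit point over $\pi(x)$.** Let $L$ be the set of $(z_1,\dots,z_d)\in X^d$ such that
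$$N(x;V_1,\dots,V_d)\notin\mathcal I\qquad\text{for all open sets }V_1\ni z_1,\ \dots,\ V_d\ni z_d.$$
If $L$ were empty, finitely many open boxes with hitting times in $\mathcal I$ would cover $X^d$. That would give $\mathbb Z\in\mathcal I$, so $L$ is nonempty.

The set $L$ is closed. It satisfies $\tau_dL=L$, because
$$N(x;TV_1,\dots,T^dV_d)=N(x;V_1,\dots,V_d)+1.$$
It lies in the orbit closure of $x^{(d)}$, because $\emptyset\in\mathcal I$.

So the image of $L$ in $X_{d-1}^d$ is a nonempty closed invariant subset of the $\tau_d$-orbit closure of $\pi(x)^{(d)}$. That orbit closure is minimal, by distality. Hence there is $(z_1,\dots,z_d)\in L$ with
$$\pi(z_1)=\cdots=\pi(z_d)=\pi(x).\tag{3}$$

We claim that
$$\text{there are no }m\in E\text{ and }n\in\mathbb Z\text{ with }T^{m+jn}z_j\in U_j\text{ for all }1\le j\le d.\tag{4}$$
If there were, then $V_j=T^{-m-jn}U_j$ would be a neighbourhood of $z_j$. This would give
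$$N(T^mx;U_1,\dots,U_d)-n=N(x;V_1,\dots,V_d)\notin\mathcal I,$$
contrary to $m\in E$.

**Step 2: the density of $E$.** Let $S$ be the product of the left shift and $T\times\cdots\times T$ on $\{0,1\}^{\mathbb Z}\times X^d$. Let $\Omega$ be the orbit closure of
$$\omega_*=(1_E,z_1,\dots,z_d).$$
Let $\varphi_1,\dots,\varphi_d:\Omega\to X$ be the coordinate maps. Let $B\subset\Omega$ be the clopen set on which the $0$–$1$ sequence has the symbol $1$ at position $0$. Then $S^m\omega_*\in B$ if and only if $m\in E$.

Suppose that $E$ has positive upper Banach density. Averaging along suitable intervals of the orbit of $\omega_*$ gives an invariant measure that charges $B$. Passing to an ergodic component, we obtain an ergodic measure $\mu$ on $\Omega$ with $\mu(B)>0$.

For $m\in E$, equation (3) gives
$$\pi(\varphi_j(S^m\omega_*))=\pi(T^mx)\in\pi(K_j).$$
The points $S^m\omega_*$ with $m\in E$ are dense in $B$, and $\pi(K_j)$ is closed. Hence $\pi(\varphi_j(B))\subset\pi(K_j)\subset\pi(U_j)$.

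By Proposition 7, for some $n$ the open set
$$B\cap\bigcap_{j=1}^dS^{-jn}\varphi_j^{-1}(U_j)$$
is nonempty. It contains a point $S^m\omega_*$ of the dense orbit. Then $m\in E$ and $T^{m+jn}z_j\in U_j$ for all $j$, which contradicts (4). ∎

### Proof of Theorem 2

Fix a countable base of $X$. Consider the countably many choices of $(K_j,U_j)_{j\le d}$ in which $U_j$ is a basic open set, $K_j$ is the closure of a basic open set, and $K_j\subset U_j$. For each choice put
$$C=\Big\{x\in X:\ \pi(x)\in\bigcap_j\pi(K_j)\ \text{ and }\ N(x;U_1,\dots,U_d)\in\mathcal I\Big\}.$$
The map $x\mapsto N(x;U_1,\dots,U_d)\in\{0,1\}^{\mathbb Z}$ is Borel, so $C$ is Borel. By Theorem 4, every orbit visits $C$ with density zero. By the ergodic theorem, $C$ is null for every invariant measure.

Suppose that $C$ is not meagre. Then $V\setminus C$ is meagre for some nonempty open set $V$. By Baire's theorem, some orbit avoids $V\setminus C$. By minimality this orbit visits $V$ syndetically, so it visits $C$ syndetically. This contradicts Theorem 4. Thus $C$ is meagre.

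Now let $x$ lie outside all the sets $C$, and let $U_1',\dots,U_d'$ be open sets that each meet $F_x$. Choose $K_j\subset U_j\subset U_j'$ as above, with $K_j\cap F_x\ne\emptyset$. Then $\pi(x)\in\bigcap_j\pi(K_j)$, so $N(x;U_1,\dots,U_d)\notin\mathcal I$. The larger set $N(x;U'_1,\dots,U'_d)$ is not in $\mathcal I$ either. ∎

### Proof of Theorem 1 and Corollary 3

Apply Theorem 2 with $\mathcal I=\mathcal I_{ps}$ for every $d\ge2$. Let $x$ lie outside the countably many exceptional sets.

Every neighbourhood of $x$ meets $F_x$. This proves Theorem 1(a), the case $d=1$ being implied by $d=2$.

Let $\Sigma$ be the $\tau_d$-orbit closure of $x^{(d)}$. By (Q5), minimal points are dense in $\Sigma$. If $X$ is PI, then $\Sigma$ is minimal by (Q6). This proves Theorem 1(b).

By Theorem 2, the orbit of $x^{(d)}$ enters every neighbourhood of every point of $F_x^d$. Thus $x^{(d)}\in F_x^d\subset\Sigma$, and Corollary 3(a) follows.

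For Corollary 3(b), note that $\rho^{-1}(\rho(x))\subset F_x$. Hence $\Sigma$ is the closure of the preimage, under $\rho\times\cdots\times\rho$, of the orbit of $\rho(x)^{(d)}$. For a continuous open map, the closure of a preimage is the preimage of the closure. This proves (b).

A weakly mixing system has no nontrivial distal factor. In that case $F_x=X$, which proves (c). ∎

In the PI case the proof gives more: for typical $x$, every point of $F_x^d$ is $\tau_d$-minimal, and all these points lie in one minimal set.

## 6. Commuting transformations and polynomial iterates

We prove Theorem 5. Put $q_0=0$. For a nonempty open set $U$ and $x\in X$, define
$$C_U(x)=\{(v,n)\in\mathbb Z^r\times\mathbb Z:\ T^{v+q_i(n)}x\in U\text{ for }0\le i\le d\}.$$
Fix $x_0\in X$. The set $A=\{v:T^vx_0\in U\}$ is syndetic, by minimality.

**Step 1: $C_U(x_0)$ is piecewise syndetic in $\mathbb Z^{r+1}$.** This follows from known theorems.

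In case (a) we use a theorem of Bergelson and Hindman [BH], which extends one of Furstenberg and Glasner [FG]. A special case reads as follows: if $A\subset\mathbb Z^r$ is piecewise syndetic and $H\le(\mathbb Z^r)^{d+1}$ is a subgroup containing the diagonal, then $A^{d+1}\cap H$ is piecewise syndetic in $H$. Take
$$H=\{(v,v+nv_1,\dots,v+nv_d):v\in\mathbb Z^r,\ n\in\mathbb Z\}.$$
The parameters $(v,n)$ identify $H$ with $\mathbb Z^{r+1}$, except in the trivial case where all $v_i$ are zero.

In case (b) we use [HSY3, Theorem A]: if $A\subset\mathbb Z$ is piecewise syndetic and the $p_i$ are finitely many integer-valued polynomials vanishing at $0$, then $\{(m,n):m+p_i(n)\in A\text{ for all }i\}$ is piecewise syndetic in $\mathbb Z^2$. Apply it to $p_i(n)=q_i(n)+cn$ for $0\le i\le d$, with $c\in\mathbb Z$ chosen so that no $p_i$ is zero. The automorphism $(m,n)\mapsto(m+cn,n)$ of $\mathbb Z^2$ carries the resulting set onto $C_U(x_0)$.

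**Step 2: passage to a residual set of points.** Choose finite sets $F\subset\mathbb Z^r$ and $J\subset\mathbb Z$ such that $C_U(x_0)-(F\times J)$ is thick. For $\ell\in\mathbb N$, let $O_\ell$ be the set of $x\in X$ such that
$$\{0\}\times\{n,n+1,\dots,n+\ell\}\subset C_U(x)-(F\times J)\qquad\text{for some }n\in\mathbb Z.$$
Each $O_\ell$ is open.

Since $C_U(T^vx_0)=C_U(x_0)-(v,0)$, the set $\{v:T^vx_0\in O_\ell\}$ is thick in $\mathbb Z^r$. So it meets the syndetic set $\{v:T^vx_0\in V\}$ for every nonempty open set $V$. Therefore $O_\ell$ is dense.

Let $x$ lie in the residual set $\bigcap_\ell O_\ell$. Then $\bigcup_{f\in F}\{n:(f,n)\in C_U(x)\}$ is piecewise syndetic. By partition regularity, so is one of the sets in this finite union. Thus $T^fx\in G_U$ for some $f\in F$, where
$$G_U=\big\{y\in U:\ \{n:T^{q_i(n)}y\in U\text{ for }1\le i\le d\}\text{ is piecewise syndetic}\big\}.$$
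Finitely many translates of $G_U$ cover a residual set, so $G_U$ is not meagre.

**Step 3: conclusion.** Step 2 applies to every nonempty open set $V\subset U$, and $G_V\subset G_U\cap V$. So the Borel set $G_U$ is nonmeagre in every nonempty open subset of $U$. By the Baire property, $U\setminus G_U$ is meagre. Removing the sets $U\setminus G_U$, for $U$ in a countable base, leaves the required residual set. ∎

In particular, case (a) with $r=1$ and $v_i=i$, together with (Q5) and (Q6), disproves Conjectures I and II without any ergodic theory.

## 7. Sharpness

The horocycle example of [HSY2] shows that "piecewise syndetic" cannot be replaced by "syndetic" in Theorem 1(a). Equivalently, the PI hypothesis cannot be dropped from Theorem 1(b).

Nor can "typical" be replaced by "every". For $n\ne0$ let $x(n)\in\{0,1\}$ be the parity of the $2$-adic valuation of $n$, and let $x(0)=0$. This point belongs to the period-doubling subshift, which is a minimal almost one-to-one extension of an odometer and hence PI. Since $x(n)\ne x(2n)$ for all $n\ne0$, we have $N_2(x,[0])=\{0\}$.

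Finally, neither case of Theorem 5 holds almost everywhere in general.

**Proposition 8.** *Let either $r=1$ and $q(n)=n^2$, or $r=2$ and $q(n)=(n,0)$. There are a minimal subshift $X\subset\{0,1\}^{\mathbb Z^r}$ and an invariant probability measure $\mu$ on $X$ such that*
$$\mu\big\{x:\ x(0)=1\text{ and }\{n:x(q(n))=1\}\text{ is not piecewise syndetic}\big\}\ge\tfrac12 .$$

*Proof.* Let $\widehat{\mathbb Z}$ be the profinite completion of $\mathbb Z$, and let $Y=\widehat{\mathbb Z}^r$, with Haar measure $\nu$. Extend $q$ continuously to $\widehat{\mathbb Z}$ and put $Q=q(\widehat{\mathbb Z})$. In both cases $Q$ is a compact null set. For squares this holds because they occupy a proportion $(p+1)/(2p)$ of the residues modulo each odd prime $p$.

**The sets $A_k$.** Modulo a prime $p$, the first coordinate of $q$ takes more than $p/2$ values. By the union bound, $\lceil\log_2p\rceil$ independent random residues meet every translate of this set of values with positive probability.

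We can therefore choose primes $p_1<p_2<\cdots$ and sets $A_k\subset Y$, defined by the first coordinate modulo $p_k$, such that $\nu(A_k)\le2^{-k-2}$ and $A_k$ meets $y+Q$ for every $y\in Y$. For each $y$, the closed set
$$H_y=\Big\{t\in\widehat{\mathbb Z}:\ y+q(t)\notin\bigcup_kA_k\Big\}$$
misses a residue class modulo every $p_k$. By the Chinese remainder theorem it is nowhere dense. Every thick subset of $\mathbb Z$ is dense in $\widehat{\mathbb Z}$, so $H_y\cap\mathbb Z$ is not piecewise syndetic.

**The sets $B_k$.** We define clopen sets $B_k$ inductively. Choose $M_k$ so that $A_1,B_1,\dots,B_{k-1},A_k$ are all unions of cosets of $M_kY$. Let $P_k=[-M_k-k,M_k+k]^r\cap\mathbb Z^r$. The set $P_k-Q$ is compact and null. Hence $P_k$ has a clopen neighbourhood $B_k$ with $\nu(B_k-Q)\le2^{-k-2}$.

**The subshift.** Put $c(y)=0$ if the first set in the list $A_1,B_1,A_2,B_2,\dots$ that contains $y$ is one of the $A_k$. Put $c(y)=1$ otherwise, including when no set in the list contains $y$. Define $x_y(v)=c(y+v)$ for $v\in\mathbb Z^r$.

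Every $v\in\mathbb Z^r$ lies in some $B_k$, so $c$ is constant near $v$. Thus $x_0$ is a Toeplitz configuration, and its orbit closure $X$ is minimal.

We check that $x_y\in X$ for every $y\in Y$. Choose $w_k\in[0,M_k)^r\cap\mathbb Z^r$ congruent to $y$ modulo $M_k$. Fix $v\in\mathbb Z^r$ and let $k\ge\|v\|_\infty$. Then $w_k+v\in B_k$. Among the sets preceding $B_k$ in the list, $w_k+v$ and $y+v$ belong to exactly the same ones. Hence $c(w_k+v)=c(y+v)$ for all large $k$. So $x_{w_k}\to x_y$, and $x_y\in X$.

**The measure.** Let $\mu$ be the image of $\nu$ under the equivariant Borel map $y\mapsto x_y$. The points $y$ outside $\bigcup_k\big(A_k\cup(B_k-Q)\big)$ form a set of measure at least $1/2$.

For such a point, $x_y(0)=1$, and $y+q(n)$ lies in no $B_k$. If $x_y(q(n))=1$, it follows that $y+q(n)$ lies in no $A_k$ either, so $n\in H_y$. Hence $\{n:x_y(q(n))=1\}$ is not piecewise syndetic. ∎

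We do not know whether Theorem 5 holds for arbitrary polynomial maps $q_i:\mathbb Z\to\mathbb Z^r$ vanishing at $0$ when $r\ge2$. Steps 2 and 3 of Section 6 apply to any maps $q_i$, so only the combinatorial statement in Step 1 is missing.
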